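\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\one}{\boldsymbol 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{assumption}{Assumption}

\title{A Uniqueness Theorem for Causal Decompositions\\ of Group Disparities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several variables contribute to a disparity between two groups, the share credited to each usually depends on the order of the decomposition, on the reference group, or on which variables are reported together. We characterize how far this ambiguity can be removed. Consider all continuous rules that add up, are linear in the outcome, and ignore irrelevant variables and arbitrary codings. We prove that exactly one of them is unaffected by reordering or bundling variables that do not affect one another. It moves the conditional log odds of every variable from one group's values to the other's at a common pace, and integrates each variable's marginal effect. The theorem covers every causal graph and assumes no model, path, or reference group. If variables that do affect one another may also be bundled, path independence becomes impossible, and the only remaining rules are affine combinations of two sequential decompositions. The unique rule extends to continuous variables and smooth distributional statistics. It yields a causal decomposition for any number of treatments, with prevalence and selection components. We give estimators that are asymptotically normal and semiparametrically efficient when the nuisance functions converge faster than $n^{-1/4}$.
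\end{abstract}

\section{Introduction}

Research on inequality often asks how a gap between two groups should be divided among its causes. How much of the racial gap in wealth is due to schooling, how much to occupation, and how much to home ownership? Which of the many steps between diagnosis and recovery account for the gap in survival between rich and poor patients? For one binary treatment, Yu and Elwert (2025) give a nonparametric causal answer that separates group differences in prevalence, in effects, and in selection. They leave multiple and non-binary treatments open. The obstacle there is as old as the decompositions of Kitagawa (1955), Blinder (1973), and Oaxaca (1973). When causes interact, there are many ways to share out the gap, and they can disagree even in sign (Fortin et al.\ 2011; Quintero et al.\ 2026).

Existing methods allocate the gap in three ways. First, sequential decompositions switch the factors from one group to the other one at a time, so the result depends on the order. This is the path dependence problem. Second, Shapley decompositions average over orders (Das Gupta 1978; Shorrocks 2013; Budhathoki et al.\ 2021). The share of one variable then depends on whether \emph{other} variables are reported separately or together. Third, line-integral methods move all factors at once (Horiuchi et al.\ 2008), along a path that the analyst supplies by choosing a parametrization. One can also leave the interactions unallocated (Biewen 2012; Rothe 2015). To our knowledge, it was not known whether any nonparametric rule is free of all these choices, or how many such rules there are.

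We answer both questions. Theorem 1 shows that exactly one rule satisfies four basic requirements and is invariant to reordering and bundling causally unordered variables. We call it the \emph{log-odds decomposition}. The axioms do not mention paths, integrals, or likelihood ratios, and they do not ask for symmetry between the groups. All of these are consequences.

We then show that one cannot ask for more. If bundling is allowed across causal links, the only rules left combine the forward and backward sequential decompositions (Theorem 2). No rule has both this stronger invariance and path independence, even if it may be nonlinear and discontinuous (Theorem 3). An analyst who accepts the basic requirements therefore chooses between two kinds of invariance. Given symmetry between the groups, either choice determines the decomposition completely.

Section 2 states these results and relates them to earlier work. Section 3 treats identification and efficient estimation for any number of treatments. Section 4 works through an exact example, and Section 5 discusses limitations. The appendices contain the proofs.

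\section{Estimands}

\subsection{Decomposition rules}

There are two groups, $g\in\{a,b\}$, and variables $X_1,\dots,X_K$, listed so that causes precede their effects. Until Section 2.5, each variable has finitely many categories. The \emph{history} of $X_k$ is $H_k=(X_1,\dots,X_{k-1})$. Its \emph{mechanism} in group $g$ is a conditional distribution $p_{gk}(x_k\mid h_k)>0$. In a causal graph, each mechanism depends on the history only through the variable's parents. The outcome is $Y=y(X_1,\dots,X_K)$. A noisy outcome can be included as the last variable.

A \emph{comparison} consists of the category sets, the two groups' mechanisms, and the function $y$. A \emph{rule} assigns contributions $c_1,\dots,c_K$ to every comparison, for every $K$. We begin with four basic requirements.

\begin{axiom}[Accounting]
The contributions are linear in $y$, and they add up: $\sum_k c_k=\E_a(Y)-\E_b(Y)$.
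\end{axiom}

\begin{axiom}[Irrelevance]
If neither $y$ nor any later mechanism depends on $X_k$, then $c_k=0$, and deleting $X_k$ leaves the other contributions unchanged.
\end{axiom}

\begin{axiom}[Coding]
The contributions do not change when (i) the categories of a variable are renamed, by a bijection that may depend on the history, or (ii) a category is split in two, in proportions that are the same for both groups and all histories. In either case, later mechanisms and $y$ respond to the original category as before.
\end{axiom}

\begin{axiom}[Continuity]
For fixed category sets and fixed $y$, the contributions are continuous in the mechanisms.
\end{axiom}

Linearity says, for example, that decomposing total income agrees with decomposing each source of income and adding the results. Continuity ensures that accurate estimates of the mechanisms give accurate estimates of the contributions. The sequential and Shapley decompositions both satisfy Axioms 1--4.

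Call the adjacent variables $X_k$ and $X_{k+1}$ \emph{unordered} if neither group's mechanism for $X_{k+1}$ depends on $X_k$. To \emph{bundle} two adjacent variables is to report the pair as a single variable.

\begin{axiom}[Bundling]
Bundling two unordered variables leaves the contributions of the other variables unchanged.
\end{axiom}

\begin{axiom}[Path independence]
Listing two unordered variables in the opposite order leaves every variable's contribution unchanged.
\end{axiom}

Because contributions add up, Axiom 5 implies that a bundle receives the sum of the contributions of its parts. Axiom 6 says that all orders compatible with the causal graph give the same answer.

\subsection{The log-odds decomposition}

For $t\in[0,1]$, define the intermediate mechanism
\begin{equation}\label{tilt}
p_{k,t}(x\mid h)=\frac{p_{ak}(x\mid h)^{t}\,p_{bk}(x\mid h)^{1-t}}{\sum_{x'}p_{ak}(x'\mid h)^{t}\,p_{bk}(x'\mid h)^{1-t}}.
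\end{equation}
The log odds of any two categories move linearly from their value in group $b$ to their value in group $a$. For $\bt=(t_1,\dots,t_K)$, let $P_{\bt}$ be the population with mechanisms $p_{k,t_k}$, and let $\theta(\bt)$ be its mean outcome. Thus $\theta(\boldsymbol 0)=\E_b(Y)$ and $\theta(\one)=\E_a(Y)$. Write $\partial_k=\partial/\partial t_k$ and $\ell_k=\log(p_{ak}/p_{bk})$. A scalar subscript $t$ on an expectation refers to $P_{t\one}$.

\begin{theorem}[Existence and uniqueness]
Exactly one rule satisfies Axioms 1--6. It is
\begin{equation}\label{main}
c_k=\int_0^1(\partial_k\theta)(t\one)\,dt=\int_0^1\E_t\big[\Cov_t(\ell_k,Y\mid H_k)\big]\,dt .
\end{equation}
\end{theorem}

A variable contributes positively when, along the path, the values of it that are more typical of group $a$ go with better outcomes. A variable with the same mechanism in both groups contributes zero. Exchanging the groups changes only the signs, so no reference group has to be chosen.

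The proof of uniqueness has three steps. The axioms first reduce any comparison to one with independent variables. They then reduce the rule to a bilinear form on the curves $t\mapsto\E_t f(X)$, and path independence makes this form obey the product rule of calculus. At this point many solutions remain, which differ by residues at complex poles of the curves (Appendix A.8). A deformation argument shows that only one of them is continuous.

\subsection{Interventional interpretation}

Suppose that $X_k=D$ is a binary treatment. Let $o(H_k)$ be the log odds ratio of treatment between groups $a$ and $b$ at a given history. Under $P_{t\one}$, let $\pi_t$ be the propensity score, let $v_t=\pi_t(1-\pi_t)$, and let $\tau_t=\E_t(Y\mid H_k,D=1)-\E_t(Y\mid H_k,D=0)$. Equation \eqref{tilt} multiplies group $b$'s odds of treatment by $e^{to}$. This is an incremental intervention in the sense of Kennedy (2019). With $\bar o_t=\E_t(v_to)/\E_t(v_t)$, equation \eqref{main} becomes
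\begin{equation}\label{split}
c_k=\underbrace{\int_0^1\bar o_t\,\E_t(v_t\tau_t)\,dt}_{\text{Prevalence}}
+\underbrace{\int_0^1\E_t\big[v_t(o-\bar o_t)\tau_t\big]\,dt}_{\text{Selection}} .
\end{equation}
At each $t$, the first term shifts everyone's log odds equally, which preserves all odds ratios between individuals. The second changes who is treated and leaves the treatment rate fixed. It vanishes if $o$ is constant or if $\tau_t$ does not vary with the history.

Equation \eqref{split} carries Yu and Elwert's distinction between prevalence and selection to each of any number of binary treatments. The axioms determine the sum $c_k$. The division of that sum is a definition.

\subsection{Sequential decompositions}

Axiom 5 does not cover a variable and one of its effects, such as college entry and college completion. The following strengthening does.

\medskip
\noindent\textbf{Axiom 5*} (Unrestricted bundling)\textbf{.} Bundling any two adjacent variables leaves the contributions of the other variables unchanged.
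\medskip

Let $\boldsymbol e_k$ be the vector whose first $k$ entries are one and whose other entries are zero. The forward and backward sequential decompositions are
\[
c_k^{\rightarrow}=\theta(\boldsymbol e_k)-\theta(\boldsymbol e_{k-1}),\qquad
c_k^{\leftarrow}=\theta(\one-\boldsymbol e_{k-1})-\theta(\one-\boldsymbol e_k).
\]

\begin{theorem}[Unrestricted bundling]
A rule satisfies Axioms 1--4 and 5* if and only if it equals $(1-\lambda)c^{\rightarrow}+\lambda c^{\leftarrow}$ for a real constant $\lambda$, the same in all comparisons. Such a rule is antisymmetric in the groups if and only if $\lambda=1/2$.
\end{theorem}

For two variables, $\lambda=1/2$ is Kitagawa's symmetric decomposition. None of these rules is path independent. The conflict does not come from linearity or continuity.

\begin{theorem}[Impossibility]
No rule adds up, gives zero to every variable whose mechanism is the same in both groups, and satisfies Axioms 2, 3, 5*, and 6.
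\end{theorem}

\subsection{Continuous variables and other statistics}

Now let the variables take values in standard Borel spaces, with joint laws $P_a$ and $P_b$.

\begin{assumption}[Overlap]
$Y$ is bounded, and $L=dP_a/dP_b$ exists and lies in $[1/M,M]$ for some $M<\infty$.
\end{assumption}

Put $L_0=1$ and define
\begin{equation}\label{weights}
L_j=\E_b(L\mid X_1,\dots,X_j),\quad \ell_j=\log\frac{L_j}{L_{j-1}},\quad
Z_j=\E_b(e^{t_j\ell_j}\mid H_j),\quad W_j=\prod_{i\le j}\frac{e^{t_i\ell_i}}{Z_i}.
\end{equation}
Setting $dP_{\bt}=W_K\,dP_b$ generalizes \eqref{tilt} and gives meaning to \eqref{main}.

\begin{theorem}[Continuous variables]
Under Assumption 1, take for each variable a sequence of successively finer finite partitions that generates its $\sigma$-field. Suppose that all product cells have positive probability. Replace each variable by its cell, and $Y$ by its mean in group $b$ given the cells. For the rule satisfying Axioms 1--6, the resulting contributions converge to \eqref{main}.
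\end{theorem}

Theorem 1 also applies beyond the mean. Many statistics, including the variance and the Gini mean difference, have the form $\nu=\E\psi(Y^{(1)},\dots,Y^{(m)})$ for $m$ independent individuals. Such a statistic is itself a mean, in the comparison whose $k$th variable consists of the $m$ copies of $X_k$. Decomposing it as that mean gives
\begin{equation}\label{stat}
c_k(\nu)=\int_0^1\partial_k\,\nu(P_{\bt})\big|_{\bt=t\one}\,dt .
\end{equation}
For an outcome with finitely many values, these statistics are the polynomials in its distribution. Polynomials approximate any continuously differentiable function, together with its derivative, uniformly on compact sets. Hence \eqref{stat} is the only extension to continuously differentiable statistics that is continuous under such approximation. It is the last expression in \eqref{main} with $Y$ replaced by the influence function of $\nu$ at $P_{t\one}$. This gives a path-independent detailed decomposition of, for example, the Gini coefficient.

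\subsection{Comparison with prior work}

\subsubsection{Comparison with Kitagawa--Blinder--Oaxaca and causal decompositions}

Let $X\sim N(m_g,\Sigma)$ and $Y\mid X\sim N(\alpha_g+\beta_g^{\top}X,\sigma^2)$ in group $g$. The path \eqref{tilt} then interpolates $(m_g,\alpha_g,\beta_g)$ linearly. Formula \eqref{main} credits $X$ with $(m_a-m_b)^{\top}(\beta_a+\beta_b)/2$, the classical composition effect at midpoint coefficients.

Yu and Elwert's prevalence and effect components form a sequential decomposition of the product $\E(D)\E(\tau)$, where $\tau$ is the individual treatment effect. They note that intervening on the other group changes the weights. Theorem 2 shows that, under Axiom 5*, these two versions and their affine combinations are the only options. Their selection component is $\Cov_a(D,\tau)-\Cov_b(D,\tau)$, which measures the consequence of randomizing treatment. It can be nonzero when both groups follow the same assignment rule, whereas ours is then zero. For several ordered variables, Zhou (2022) estimates sequential decompositions. Theorem 2 gives them an axiomatic basis.

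\subsubsection{Comparison with Shapley decompositions}

Budhathoki et al.\ (2021) and Quintas-Martinez et al.\ (2024) apply the Shapley value to the hybrid means $\theta(\bt)$, $\bt\in\{0,1\}^K$. By Owen (1972), this is the first integral in \eqref{main} with the arithmetic mixture $tp_{ak}+(1-t)p_{bk}$ in place of \eqref{tilt}. A mixture of product laws is generally not a product law, and the Shapley rule violates Axiom 5. Hierarchical versions take the grouping as an input (Shorrocks 2013). Koh (2026) combines such a hierarchy with optimal transport to handle dependent covariates that have no causal order, a case we treat only as one bundle.

For cooperative games, adding up, null players, and neutrality to collusion are incompatible (van den Brink 2012). Theorem 3 is in the same spirit. Theorem 1 escapes this conflict because it uses the mechanisms themselves and not only the hybrid means.

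\subsubsection{Comparison with line-integral methods}

The integral in \eqref{main} is of the type introduced by Aumann and Shapley (1974). Billera and Heath (1982), Mirman and Tauman (1982), and Sprumont (2005) characterize Aumann--Shapley cost sharing by invariance to rescaling, merging, or splitting demands. Our Axiom 5 adapts their idea. Their inputs are quantities that can be added, so a straight line between two inputs is available from the start. Mechanisms have no units, and most cannot be divided into small independent parts. Horiuchi et al.\ (2008) choose the path, and Zhang et al.\ (2026) prove uniqueness of attributions given a path. Theorem 1 derives the path.

The splitting in Axiom 3 is the invariance used by \v{C}encov (1982). Geometric paths between distributions are familiar in computation (Gelman and Meng 1998), and exponential tilts have been used as interventions (D\'iaz and Hejazi 2020).

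\section{Identification, estimation, and inference}

The decomposition \eqref{main} is a functional of the observed laws. Reading all of it causally requires that each mechanism can be changed without changing the others. Often only a set $T\subseteq\{1,\dots,K\}$ of treatments can be manipulated. Let $\one_T$ be its indicator vector.

\begin{assumption}[Sequential ignorability]
In group $b$, consistency holds. For each $k\in T$, the treatment $X_k$ is independent, given $H_k$, of the potential values of the later non-treatment variables under any fixed treatment sequence.
\end{assumption}

Under Assumptions 1 and 2, the g-formula (Robins 1986) identifies $\theta(t\one_T)$ as the mean outcome of group $b$ when each treatment is drawn from $p_{k,t}$. Thus $\theta(\one_T)-\theta(\boldsymbol 0)$ is the reduction in the disparity from giving group $b$ all of group $a$'s treatment rules. This extends the equalization of Jackson (2021) to several treatments. Applied to this counterfactual population and group $b$, the log-odds decomposition divides the reduction into
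\[
c_k^T=\int_0^1(\partial_k\theta)(t\one_T)\,dt,\qquad k\in T .
\]
Taking $T=\{1,\dots,K\}$ recovers \eqref{main}, so it suffices to estimate $c_k^T$. The remaining results concern this functional and do not use Assumption 2.

We observe $n$ independent copies of $(G,X_1,\dots,X_K)$, with $\rho_g=\Pr(G=g)\in(0,1)$. Let $V_j$ be the mean of $Y$ given $X_1,\dots,X_j$ under $P_{\bt}$. Then $V_K=Y$, $V_0=\theta(\bt)$, and $V_{j-1}=\E_b(e^{t_j\ell_j}V_j\mid H_j)/Z_j$. Define
\[
\varphi_a(\bt)=\sum_{j=1}^K t_j\frac{W_j}{L_j}(V_j-V_{j-1}),\qquad
\varphi_b(\bt)=\sum_{j=1}^K(1-t_j)W_j(V_j-V_{j-1}),
\]
and $\Phi_{gk}=\int_0^1(\partial_k\varphi_g)(t\one_T)\,dt$.

\begin{theorem}[Efficient influence function]
Under Assumption 1, the efficient influence function of $c_k^T$ in the nonparametric model is $\phi_k=\sum_g \mathbf 1\{G=g\}\,\Phi_{gk}/\rho_g$.
\end{theorem}

The nuisance functions are $L_j$, which can be estimated by classifying group membership, and $Z_j$ and $V_j$, which can be estimated by regression. Each estimate must have the same arguments as its target, with $\hat L_0=1$ and $\hat V_K=Y$. The estimates need not be compatible with a single distribution. We obtain $\hat W_j$ and $\hat\varphi_g$ by substitution.

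Following Chernozhukov et al.\ (2018), split the sample in half at random and fit the nuisance functions on one half. With $\mathbb P_{g}$ denoting the average over members of group $g$ in the other half, compute
\[
\hat\theta(\bt)=\hat V_0(\bt)+\mathbb P_{a}\hat\varphi_a(\bt)+\mathbb P_{b}\hat\varphi_b(\bt),\qquad
\int_0^1(\partial_k\hat\theta)(t\one_T)\,dt .
\]
The estimator $\hat c_k^T$ is the average of this integral and its counterpart with the halves exchanged.

\begin{assumption}[Nuisance estimation]
(a) $\hat Z_j$ and $\hat V_j$ are continuously differentiable in $\bt$. For a fixed constant $C$, both $\hat L_j$ and $\hat Z_j$ lie in $[1/C,C]$, and $\hat V_j$, $\partial_k\hat V_j$, and $\partial_k\hat Z_j$ are bounded by $C$.
(b) Let $r_n$ be the largest $L_2(P_b)$ error of $\hat L_j$, $\hat Z_j$, $\hat V_j$, $\partial_k\hat Z_j$, and $\partial_k\hat V_j$, over all $j$, all $k\in T$, and all points $t\one_T$. Then $r_n=o_p(n^{-1/4})$.
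\end{assumption}

\begin{theorem}[Asymptotic distribution]
Under Assumptions 1 and 3, $\sqrt n\,(\hat c_k^T-c_k^T)_{k\in T}$ converges to a centered normal vector with covariances $\E(\phi_k\phi_{k'})$. The estimator is therefore semiparametrically efficient.
\end{theorem}

Suppose that $T$ contains every variable and that $\hat Z_j$ is set to its known value of one at $t_j\in\{0,1\}$. The sums in $\hat\theta(\one)$ and $\hat\theta(\boldsymbol 0)$ then telescope. In each half of the sample, the estimated contributions add up exactly to the observed disparity.

\section{Application}

We compare the rules in a stylized population where all quantities can be computed exactly. Three independent treatments $S_1,S_2,S_3\in\{-1,1\}$ are each received with probability $3/4$ in group $a$ and $1/4$ in group $b$. Their means are thus $\pm1/2$. Let
\[
Y=0.5+0.04(S_1+S_2+S_3)-0.24\,S_1S_2S_3 .
\]
The disparity is $0.06$. Switching the mechanism of $S_1$ changes the mean outcome by $0.04-0.24\,m_2m_3$, where $m_2$ and $m_3$ are the current means of the other treatments. Table 1 follows.

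\begin{table}[h]
\centering
\caption{Contribution of $S_1$ under three descriptions of the same two populations.}
\begin{tabular}{lccc}
\hline
Rule & $S_1,S_2,S_3$ & $S_2,S_1,S_3$ & $S_1,(S_2,S_3)$\\
\hline
Sequential, any $\lambda$ & $-0.02$ & $0.10$ & $-0.02$\\
Shapley & $0.02$ & $0.02$ & $-0.02$\\
Log-odds & $0.02$ & $0.02$ & $0.02$\\
\hline
\end{tabular}
\end{table}

The sequential contribution changes sign when the treatments are reordered. The Shapley contribution changes sign when the \emph{other} two treatments are reported together. The log-odds contribution is $\int_{-1/2}^{1/2}(0.04-0.24m^2)\,dm=0.02$ in all three cases.

The same population shows the price of this invariance. If the outcome is $S_1S_2S_3$, the log-odds rule gives the bundle $(S_1,S_2)$ two thirds of the disparity. Yet the product $S_1S_2$ has the same distribution in both groups, and would receive zero if it alone were recorded. By symmetry, any rule that adds up and satisfies Axioms 5 and 6 pays this price.

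\section{Discussion}

The path dependence problem has exactly one solution that respects the basic requirements and the bundling of unordered variables. Analysts who need shares that do not depend on how parallel causes are listed should use the log-odds decomposition. Analysts who need shares that do not depend on how finely a causal chain is divided should use a sequential decomposition. No rule serves both purposes.

The results have limits. They require a causal order and overlap between the groups. Dependent variables that cannot be ordered must enter as one bundle. When the outcome's own mechanism differs between groups and is included in the decomposition, the contributions depend on its conditional distribution and not only on its conditional mean. Our estimator is efficient but is not claimed to be multiply robust, because its remainder contains the squared error of $\hat L_j$. Finally, the selection term in \eqref{split} reflects selection on recorded histories. Selection on unobserved gains requires other identifying assumptions.

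\section*{Appendix A: Proofs for Section 2}

\subsection*{A.1. The log-odds rule satisfies the axioms}

The two expressions in \eqref{main} agree because $\frac{d}{dt}\log p_{k,t}=\ell_k-\E_t(\ell_k\mid H_k)$. Linearity and continuity are immediate, and adding up is the chain rule.

If $X_k$ is irrelevant, it sums out of $\theta$, which gives Axiom 2. Renaming categories does not change $\theta$. Neither does splitting one, since $(\alpha p_a)^t(\alpha p_b)^{1-t}=\alpha p_a^tp_b^{1-t}$. This gives Axiom 3. Reordering unordered variables only permutes the arguments of $\theta$, which gives Axiom 6. For unordered variables, the intermediate mechanism \eqref{tilt} of the bundle is the product of the two intermediate mechanisms. Bundling therefore restricts $\theta$ to $t_k=t_{k+1}$, which gives Axiom 5.

\subsection*{A.2. Reduction to independent variables}

Call a comparison \emph{independent} if no mechanism depends on the history. The next proof uses response-function variables, as in Balke and Pearl (1994).

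\begin{lemma}
Two rules that satisfy Axioms 1--5 and agree on independent comparisons agree on all comparisons.
\end{lemma}

\begin{proof}
Let $X_j$ be the last variable whose mechanism depends on the history in some group. Immediately after it, insert a variable $U$ that neither $y$ nor later mechanisms use. In group $g$, given $H_j=h$, let $U$ list independent draws from $p_{gj}(\cdot\mid h')$, one for each history $h'\ne h$, in a fixed order and independently of $X_j$. By Axiom 2, $U$ contributes zero and the other contributions are unchanged.

The variables $X_j$ and $U$ are unordered, so we may bundle them. Rename the bundle by inserting $X_j$ into the list at position $h$. This history-dependent bijection produces a vector $X_j^*$, indexed by all histories, with law $\prod_{h'}p_{gj}(\cdot\mid h')$. That law does not depend on $H_j$. The outcome now reads $X_j^*(H_j)$ in place of $X_j$, and later mechanisms are still free of the history.

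By Axioms 3 and 5, the contributions are unchanged. Repeating the step gives an independent comparison, which does not depend on the rule.
\end{proof}

\subsection*{A.3. Reduction to a bilinear form}

Let $X$ be a finite variable with positive laws $p_a$ and $p_b$, and let $f$ be a function of it. The \emph{curve} of $(X,f)$ is $F(t)=\E_tf(X)$ for $t\in[0,1]$. Let $\mathcal A$ be the set of all curves. For independent variables, the curves of $f(X)+r(U)$ and $f(X)r(U)$ are the sum and the product of the two curves. So $\mathcal A$ is an algebra containing the constants.

\begin{lemma}
Let a rule satisfy Axioms 1--5. There is a bilinear form $B$ on $\mathcal A$ such that, in every independent comparison with outcome $\prod_jf_j(X_j)$ and curves $F_j$,
\begin{equation}\label{prefix}
c_1+\dots+c_k=B(F_1\cdots F_k,\;F_{k+1}\cdots F_K).
\end{equation}
It satisfies $B(1,R)=0$ and $B(F,1)=F(1)-F(0)$, and it determines the rule. If Axiom 6 also holds, then
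\begin{equation}\label{leibniz}
B(FQ,R)=B(F,QR)+B(Q,FR).
\end{equation}
\end{lemma}

\begin{proof}
Write $B[X,f;U,r]$ for the contribution of $X$ in the independent comparison $(X,U)$ with outcome $f(X)r(U)$. By Axioms 1 and 4, it is bilinear in $(f,r)$ and, for fixed category sets, jointly continuous in the laws and the functions.

\emph{Step 1: it vanishes if either curve is zero.} Suppose that the curve of $(U,r)$ is zero. With $L=p_a/p_b$, this says that $\sum_ur(u)p_b(u)L(u)^t=0$ for all $t\in[0,1]$. Distinct exponentials are linearly independent, so
\begin{equation}\label{level}
\sum_{u:\,L(u)=l}r(u)p_b(u)=0\quad\text{for every }l .
\end{equation}
If $p_b$ is rational, use Axiom 3 to split the categories into pieces of equal $p_b$-probability. A permutation of the pieces within the level sets of $L$ preserves both laws. By Axiom 3, composing $r$ with it does not change the contribution. By \eqref{level}, the average of $r$ over all such permutations is zero. Linearity gives $B[X,f;U,r]=0$.

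In general, take positive rational laws $p_b^{(n)}\to p_b$, and put $p_a^{(n)}\propto Lp_b^{(n)}$ and $r^{(n)}=rp_b/p_b^{(n)}$. These satisfy \eqref{level} and converge to $p_a$ and $r$, so continuity gives the claim. The same argument applies to $(X,f)$.

\emph{Step 2: it depends only on the curves.} Let $(U,r)$ and $(U',r')$ have the same curve, and consider the independent comparison $(X,U,U')$. By Axiom 2, the contribution of $X$ is $B[X,f;U,r]$ for the outcome $f(X)r(U)$, and $B[X,f;U',r']$ for the outcome $f(X)r'(U')$. Bundle $U$ and $U'$. The difference between these two numbers is $B[X,f;(U,U'),r-r']$, which is zero by Step 1.

For two pairs $(X,f)$ and $(X',f')$ with the same curve, use the comparison $(X,X',U)$ and bundle $X$ with $X'$. The irrelevant member of the bundle contributes zero, so the difference is $B[(X,X'),f-f';U,r]=0$. Thus $B(F,R)$ is well defined. It is bilinear because any two curves can be realized on one product variable.

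\emph{Step 3: the identities.} The values of $B(1,R)$ and $B(F,1)$ follow from Axioms 1 and 2. Bundling the first $k$ variables and the last $K-k$ variables gives \eqref{prefix}. Product outcomes span all outcomes, so $B$ determines the rule on independent comparisons, and by Lemma 1 on all comparisons.

Finally, take three independent variables with curves $F,Q,R$ and the product outcome. By \eqref{prefix}, $c_1=B(F,QR)$ and $c_1+c_2=B(FQ,R)$. Under Axiom 6 we may list the second variable first, so $c_2=B(Q,FR)$. This is \eqref{leibniz}.
\end{proof}

\subsection*{A.4. Theorem 1}

Let $B$ belong to a rule satisfying Axioms 1--6. The log-odds rule has the form $B_0(F,R)=\int_0^1F'(t)R(t)\,dt$. The difference $\delta=B-B_0$ satisfies the hypotheses of the next lemma. Hence $B=B_0$, and Lemma 2 completes the proof.

In algebraic terms, the lemma says that $\mathcal A$ has no nonzero continuous cyclic 1-cocycle (see Loday 1992 for the notion). Its proof is self-contained and uses the homotopy from the Poincar\'e lemma.

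\begin{lemma}
Let $\delta$ be a bilinear form on $\mathcal A$ that satisfies \eqref{leibniz} and $\delta(F,1)=0$. Suppose that, for fixed category sets, $\delta(F,R)$ is continuous in the laws and functions that generate $F$ and $R$. Then $\delta=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a subalgebra of rational functions.} Fix $\eta>0$ and put $s=e^{\eta t}/(1+e^{\eta t})$. Call
\[
D(s)=\sum_{j=0}^md_js^j(1-s)^{m-j},\qquad d_0,\dots,d_m>0,
\]
a \emph{positive form} of degree $m$. Products of positive forms are positive forms, and $1=(s+(1-s))^m$ is a positive form of every degree. Let $\mathcal A_\eta$ consist of the ratios $N/D$ of a polynomial to a positive form. This is an algebra, and it is closed under $d/ds$, which we denote by a dot.

After raising the degree of $D$ if necessary, write $N=\sum_{j=0}^mn_js^j(1-s)^{m-j}$. Then $N/D$ is the curve of the variable on $\{0,\dots,m\}$ with
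\begin{equation}\label{realize}
p_b(j)\propto d_j,\qquad p_a(j)\propto d_je^{\eta j},\qquad f(j)=n_j/d_j .
\end{equation}
So $\mathcal A_\eta\subseteq\mathcal A$.

Conversely, call a variable an $\eta$-\emph{lattice} variable if its log likelihood ratios differ by integer multiples of $\eta$. Each of its curves is a ratio whose denominator has the displayed shape, with $d_j\ge0$ and $d_0,d_m>0$. Multiplying by $(s+(1-s))^m$ makes this denominator a positive form of degree $2m$. So all its curves lie in $\mathcal A_\eta$.

\emph{Step 2: reduction to a linear functional.} Define $\Lambda(R)=\delta(s,R)$ on $\mathcal A_\eta$. We claim that
\begin{equation}\label{kahler}
\delta(F,R)=\Lambda(\dot FR)\qquad\text{for all }F,R\in\mathcal A_\eta .
\end{equation}
The difference $\delta_1(F,R)=\delta(F,R)-\Lambda(\dot FR)$ satisfies \eqref{leibniz}. Therefore the $F$ with $\delta_1(F,\cdot)=0$ form a subalgebra. It contains $1$, by \eqref{leibniz} with $F=Q=1$, and it contains $s$ by definition. So it contains all polynomials. For $F=N/D$ and any $R\in\mathcal A_\eta$,
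\[
0=\delta_1(N,R/D)=\delta_1(F,R)+\delta_1(D,FR/D)=\delta_1(F,R).
\]
This proves \eqref{kahler}. Taking $R=1$ gives
\begin{equation}\label{exact}
\Lambda(\dot F)=0\qquad\text{for all }F\in\mathcal A_\eta .
\end{equation}
By \eqref{realize} and the continuity hypothesis, $\Lambda(N/D)$ is continuous in the coefficients $(n_j)$ and $(d_j)$ for each fixed $m$.

\emph{Step 3: $\Lambda=0$.} Let $R=N/D$, with $D$ a positive form of degree $m$ and $\deg N\le m$. For $\varepsilon\in[0,1]$,
\[
D(\varepsilon s)=\sum_jd_j\varepsilon^js^j\big[(1-s)+(1-\varepsilon)s\big]^{m-j}
\]
is a positive form of degree $m$. Indeed, its $j$th coefficient is at least $d_j\varepsilon^j$ when $\varepsilon>0$, and equals $d_0\binom mj$ when $\varepsilon=0$. Hence $R_\varepsilon(s)=\varepsilon R(\varepsilon s)$ belongs to $\mathcal A_\eta$. Consider the difference quotient
\[
\frac{R_{\varepsilon'}-R_\varepsilon}{\varepsilon'-\varepsilon}
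=\frac{\big[\varepsilon'N(\varepsilon's)D(\varepsilon s)-\varepsilon N(\varepsilon s)D(\varepsilon's)\big]/(\varepsilon'-\varepsilon)}{D(\varepsilon s)D(\varepsilon's)} .
\]
Its numerator is a polynomial in $(\varepsilon,\varepsilon',s)$, of degree at most $2m$ in $s$. Its denominator is a positive form of degree $2m$ with coefficients continuous in $(\varepsilon,\varepsilon')$. As $\varepsilon'\to\varepsilon$, the coefficients therefore converge to those of a representation of
\[
\frac{\partial R_\varepsilon}{\partial\varepsilon}=R(\varepsilon s)+\varepsilon s\dot R(\varepsilon s)=\frac{d}{ds}\big[sR(\varepsilon s)\big].
\]
By linearity, continuity, and \eqref{exact}, the function $\varepsilon\mapsto\Lambda(R_\varepsilon)$ is differentiable on $[0,1]$ with derivative zero. Since $R_0=0$ and $R_1=R$, we obtain $\Lambda(R)=0$. By \eqref{kahler}, $\delta$ vanishes on $\mathcal A_\eta\times\mathcal A_\eta$.

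\emph{Step 4: density.} Take any two variables. For each, keep $p_b$, round $\log(p_a/p_b)$ to a multiple of $\eta$, and renormalize $p_a$. The results are $\eta$-lattice variables, so $\delta$ vanishes on their curves. As $\eta\to0$, their laws converge to the original laws. Continuity gives $\delta=0$.
\end{proof}

\subsection*{A.5. Theorem 2}

The two sequential rules satisfy Axioms 1 and 5* because their sums telescope. They satisfy Axioms 2--4 by the properties of $\theta$ noted in A.1. The same holds for their affine combinations.

Conversely, let a rule satisfy Axioms 1--4 and 5*, and let $B$ be its form. Let $R$ be the curve of $(U,r)$ with $0<r<1$. Adjoin a binary variable $I$ with $\Pr(I=1\mid U)=r(U)$ in both groups. The function $I$ on the variable $(U,I)$ also has curve $R$. Rename this variable as $(I,U)$ and, by Axiom 5*, unbundle it into $I$ followed by $U$. Now $U$ is irrelevant and can be deleted. What remains is a binary variable with means $R(1)$ and $R(0)$ in the two groups. Thus, among such curves, $B(F,R)$ depends on $R$ only through its endpoints.

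If $R$ is any curve with $R(0)=R(1)=0$, compare $\frac12+\varepsilon R$ with $\frac12$ for small $\varepsilon>0$. This gives $B(F,R)=0$. The same construction applies to the first argument, since the deleted variable contributes zero. So $B$ is a bilinear function of $(F(0),F(1))$ and $(R(0),R(1))$. The conditions $B(1,R)=0$ and $B(F,1)=F(1)-F(0)$ force
\[
B(F,R)=\big[F(1)-F(0)\big]\big[(1-\lambda)R(0)+\lambda R(1)\big]
\]
for a constant $\lambda$. This is the form of $(1-\lambda)c^{\rightarrow}+\lambda c^{\leftarrow}$, and the form determines the rule. Exchanging the groups turns $c^{\rightarrow}$ into $-c^{\leftarrow}$, and these two rules have different forms. This gives the last claim.

\subsection*{A.6. Theorem 3}

Let $S_1,S_2,S_3\in\{-1,1\}$ be independent, with mean $m=1/2$ in group $a$ and $m=-1/2$ in group $b$. Let the fourth variable be a binary outcome $Y$ with the same mechanism in both groups,
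\[
\Pr(Y=1\mid S_1,S_2,S_3)=\tfrac12+\tfrac1{20}(S_1+S_2+S_3)-\tfrac15S_1S_2S_3\in\big[\tfrac14,\tfrac34\big].
\]
Since $m^2=1/4$, we have $\Pr(Y=1\mid S_i)=\frac12+\frac m{10}$ in each group. So $Y$ is independent of each single $S_i$, and the disparity is $1/10$.

Fix $i$. By Axiom 6, list $S_i$ first. Bundle the other three variables, rename the bundle so that $Y$ comes first, and unbundle it into $Y$ followed by the pair of remaining treatments. By Axioms 3 and 5*, the contribution of $S_i$ is unchanged. The pair is now irrelevant and can be deleted. In what remains, the mechanism of $Y$ does not depend on $S_i$. So $S_i$ is irrelevant and contributes zero.

In the original comparison, $Y$ also contributes zero, because its mechanism is common to the groups. The four contributions sum to $0$ and not to $1/10$, a contradiction.

\subsection*{A.7. Theorem 4}

Let $\mathcal F_j^{(n)}$ be generated by the cells of the first $j$ variables in the $n$th partitions. The discretized likelihood ratios are $L_j^{(n)}=\E_b(L\mid\mathcal F_j^{(n)})$. They lie in $[1/M,M]$ and converge to $L_j$ in $L_2(P_b)$ by martingale convergence. So the $\ell_j^{(n)}$ are uniformly bounded and converge to $\ell_j$.

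Conditional expectation is a contraction in $L_2$. With martingale convergence, this shows that $Z_j^{(n)}=\E_b(e^{t_j\ell_j^{(n)}}\mid\mathcal F_{j-1}^{(n)})$ and its derivative in $t_j$ converge in $L_2$ to $Z_j$ and its derivative. All these functions are uniformly bounded, and $Z_j^{(n)}\ge M^{-2}$. Hence
\[
\partial_k\theta^{(n)}=\E_b\Big[W_K^{(n)}\Big(\ell_k^{(n)}-\frac{\partial_kZ_k^{(n)}}{Z_k^{(n)}}\Big)Y\Big]
\]
converges boundedly to $\partial_k\theta$ at each $\bt$. Integrating along the diagonal proves the theorem.

\subsection*{A.8. Continuity cannot be dropped from Theorem 1}

In a finite comparison, $t\mapsto(\partial_k\theta)(t\one)$ extends to a meromorphic function on $\mathbb C$. Add to \eqref{main} the real part of its residue at $t_0=\frac12+i\pi$. The added terms sum to zero, because a derivative has no residue. The other identities in A.1 hold for the integrands, and hence for their residues. So the new rule satisfies every axiom except possibly Axiom 4.

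It differs from \eqref{main}. Take two independent binary variables whose curves are the logistic functions of $t-\frac12$ and of $(t-\frac12)/2$, with their product as the outcome. The term added to $c_1$ is $-1/4$.

\section*{Appendix B: Proofs for Section 3}

\subsection*{B.1. The remainder}

\begin{lemma}
Let Assumption 1 hold. Fix nuisance estimates that satisfy Assumption 3(a) and have error $r_n$, and put $\bar\theta=\hat V_0+\E_a\hat\varphi_a+\E_b\hat\varphi_b$. Then $|\partial_k(\bar\theta-\theta)|\le C'r_n^2$ at all points $t\one_T$ and for all $k\in T$. The constant $C'$ depends only on $K$ and the assumed bounds.
\end{lemma}

\begin{proof}
Put $A_j=\hat W_j(t_jL_j/\hat L_j+1-t_j)$. Changing measure from $P_a$ to $P_b$ gives
\[
\bar\theta=\hat V_0+\sum_j\E_b\big[A_j(\hat V_j-\hat V_{j-1})\big].
\]
With $W_j$ in place of $A_j$, the right side telescopes under $P_{\bt}$ and equals $\theta$. Writing $\Delta_j=\hat V_j-V_j$, we obtain
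\[
\bar\theta-\theta=\sum_j\E_b\big[(A_j-W_j)(\Delta_j-\Delta_{j-1})\big]+\sum_j\E_b\big[(A_j-W_j)(V_j-V_{j-1})\big].
\]
Both $A_j$ and $W_j$ are smooth functions of $\bt$ and of bounded nuisance functions, and they agree when the estimates are exact. So $A_j-W_j$, $\Delta_j$, and their derivatives in $t_k$ have $L_2$ norm $O(r_n)$. By the Cauchy--Schwarz inequality, the derivative of the first sum is $O(r_n^2)$.

For the second sum, let $\xi_j=\log(\hat L_j/L_j)$. Then $\hat W_j=W_jU_je^{t_j\xi_j}$, where $U_j$ depends on the data only through $H_j$ and is bounded along with its derivatives in $\bt$. Therefore
\[
A_j=W_jU_j\big[1+q(t_j,\xi_j)\big],\qquad q(t,\xi)=te^{-(1-t)\xi}+(1-t)e^{t\xi}-1 .
\]
Since $\E_b[W_j(V_j-V_{j-1})\mid H_j]=0$, the second sum equals $\sum_j\E_b[W_jU_j\,q(t_j,\xi_j)(V_j-V_{j-1})]$. For every $t$, both $q$ and $\partial q/\partial\xi$ vanish at $\xi=0$. So $q$ and $\partial q/\partial t$ are $O(\xi^2)$ on bounded sets. The derivative of the second sum is therefore also $O(r_n^2)$.
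\end{proof}

\subsection*{B.2. Theorem 5}

The identity $\E_b[W_j(V_j-V_{j-1})]=0$ gives $\E_g\varphi_g(\bt)=0$ for all $\bt$. Hence $\E_g\Phi_{gk}=0$.

Consider the submodel $dP_{g,\varepsilon}=(1+\varepsilon u_g)\,dP_g$, where $u_g$ is bounded with mean zero. The nuisance functions and their derivatives in $\bt$ are built from bounded conditional expectations by smooth operations, so they change by $O(\varepsilon)$ uniformly. Apply Lemma 4 with $P_\varepsilon$ as the truth and the nuisance functions of $P$ as the estimates, and integrate over $t$. This gives
\[
c_k^T(P_\varepsilon)=c_k^T(P)+\varepsilon\sum_g\E_g(\Phi_{gk}u_g)+O(\varepsilon^2).
\]
The functional does not depend on $\rho_g$, and $\phi_k$ has mean zero given $G$. So $\phi_k$ is a gradient. These scores, together with the score for $\rho_a$, span a dense set of mean-zero functions. Hence $\phi_k$ is the efficient influence function.

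\subsection*{B.3. Theorem 6}

Condition on the training half and on the group labels in the other half. Let $\hat\Phi_{gk}=\int_0^1(\partial_k\hat\varphi_g)(t\one_T)\,dt$. By Lemma 4, the error of the estimate from this split is
\[
\sum_g(\mathbb P_g-\E_g)\hat\Phi_{gk}+O(r_n^2).
\]
By Assumption 3(a) and overlap, $\hat\Phi_{gk}-\Phi_{gk}$ has norm $O(r_n)$ in $L_2(P_g)$. Chebyshev's inequality then allows us to replace $\hat\Phi_{gk}$ by $\Phi_{gk}$ at a cost of $o_p(n^{-1/2})$. Also, $r_n^2=o_p(n^{-1/2})$.

The share of group $g$ in each half converges to $\rho_g$. Averaging the two splits therefore gives
\[
\hat c_k^T-c_k^T=\frac1n\sum_{i=1}^n\phi_k(G_i,X_{1i},\dots,X_{Ki})+o_p(n^{-1/2}).
\]
The multivariate central limit theorem and Theorem 5 complete the proof.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aumann, R. J. and L. S. Shapley. 1974. \emph{Values of Non-Atomic Games}. Princeton University Press.

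Balke, A. and J. Pearl. 1994. Counterfactual probabilities: Computational methods, bounds and applications. \emph{Proceedings of UAI}.

Biewen, M. 2012. Additive decompositions with interaction effects. IZA Discussion Paper 6730.

Billera, L. J. and D. C. Heath. 1982. Allocation of shared costs: A set of axioms yielding a unique procedure. \emph{Mathematics of Operations Research} 7:32--39.

Blinder, A. S. 1973. Wage discrimination: Reduced form and structural estimates. \emph{Journal of Human Resources} 8:436--455.

Budhathoki, K., D. Janzing, P. Bl\"obaum, and H. Ng. 2021. Why did the distribution change? \emph{Proceedings of AISTATS}. arXiv:2102.13384.

\v{C}encov, N. N. 1982. \emph{Statistical Decision Rules and Optimal Inference}. American Mathematical Society.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins. 2018. Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21:C1--C68.

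Das Gupta, P. 1978. A general method of decomposing a difference between two rates into several components. \emph{Demography} 15:99--112.

D\'iaz, I. and N. S. Hejazi. 2020. Causal mediation analysis for stochastic interventions. \emph{Journal of the Royal Statistical Society B} 82:661--683.

Fortin, N., T. Lemieux, and S. Firpo. 2011. Decomposition methods in economics. \emph{Handbook of Labor Economics} 4:1--102.

Gelman, A. and X.-L. Meng. 1998. Simulating normalizing constants: From importance sampling to bridge sampling to path sampling. \emph{Statistical Science} 13:163--185.

Horiuchi, S., J. R. Wilmoth, and S. D. Pletcher. 2008. A decomposition method based on a model of continuous change. \emph{Demography} 45:785--801.

Jackson, J. W. 2021. Meaningful causal decompositions in health equity research. \emph{Epidemiology} 32:282--290.

Kennedy, E. H. 2019. Nonparametric causal effects based on incremental propensity score interventions. \emph{Journal of the American Statistical Association} 114:645--656.

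Kitagawa, E. M. 1955. Components of a difference between two rates. \emph{Journal of the American Statistical Association} 50:1168--1194.

Koh, H. 2026. Model-agnostic decomposition of the difference in mean response between two groups via game-theoretic attribution with minimum-switching-distortion coupling. arXiv:2611.38556.

Loday, J.-L. 1992. \emph{Cyclic Homology}. Springer.

Mirman, L. J. and Y. Tauman. 1982. Demand compatible equitable cost sharing prices. \emph{Mathematics of Operations Research} 7:40--56.

Oaxaca, R. 1973. Male-female wage differentials in urban labor markets. \emph{International Economic Review} 14:693--709.

Owen, G. 1972. Multilinear extensions of games. \emph{Management Science} 18:64--79.

Quintas-Martinez, V., M. T. Bahadori, E. Santiago, J. Mu, D. Janzing, and D. Heckerman. 2024. Multiply-robust causal change attribution. arXiv:2404.08839.

Quintero, M., A. Shreekumar, W. T. Stephenson, and T. Broderick. 2026. Do covariates explain why these groups differ? The choice of reference group can reverse conclusions in the Oaxaca-Blinder decomposition. arXiv:2603.29972.

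Robins, J. M. 1986. A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Mathematical Modelling} 7:1393--1512.

Rothe, C. 2015. Decomposing the composition effect. \emph{Journal of Business \& Economic Statistics} 33:323--337.

Shorrocks, A. F. 2013. Decomposition procedures for distributional analysis: A unified framework based on the Shapley value. \emph{Journal of Economic Inequality} 11:99--126.

Sprumont, Y. 2005. On the discrete version of the Aumann--Shapley cost-sharing method. \emph{Econometrica} 73:1693--1712.

van den Brink, R. 2012. Efficiency and collusion neutrality in cooperative games and networks. \emph{Games and Economic Behavior} 76:344--348.

Yu, A. and F. Elwert. 2025. Nonparametric causal decomposition of group disparities. \emph{Annals of Applied Statistics} 19. arXiv:2306.16591.

Zhang, C., L. Zhu, M. Lin, and L. You. 2026. From baselines to transport geodesics: Axiomatic attribution via optimal generative flows. arXiv:2603.05093.

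Zhou, X. 2022. Semiparametric estimation for causal mediation analysis with multiple causally ordered mediators. \emph{Journal of the Royal Statistical Society B} 84:794--821.

\endgroup
\end{document}
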